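\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Finite Implementation with Costly Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper characterizes the social choice functions that a finite mechanism can fully implement when evidence is costly. Agents have complete information and quasilinear payoffs. Every mixed-strategy Nash equilibrium must deliver the desired outcome with no transfers and no avoidable evidence costs. With two or more agents, this is possible if and only if the function satisfies a weak form of Kartik and Tercieux's evidence monotonicity. Their original condition is necessary and sufficient if a pure equilibrium must also exist. The mechanism is deterministic, and lets an adversary set each agent's burden of proof. As consequences, implementation with hard evidence does not need normality, and implementation without evidence does not need lotteries.
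\end{abstract}

\section{Introduction}

Courts, regulators, and firms decide on the basis of evidence supplied by interested parties. Evidence is costly to produce, and its cost depends on the facts: accurate accounts are cheaper to document than false ones. A designer can use this dependence to learn the facts even when the parties' preferences reveal nothing about them. Ideally, she would reach the right decision in every equilibrium without making anyone spend resources on proof.

\citet{KT} formalize this problem and identify a necessary condition, evidence monotonicity. Their proof of sufficiency relies on an integer game, a device that removes unwanted equilibria by giving agents an unbounded race to run. Following the critique of \citet{Jackson}, one wants finite mechanisms that work when all mixed equilibria are counted. \citet{BCS} construct finite mechanisms with off-path transfers. Under evidence monotonicity they control only the pure equilibria, and to control the mixed ones they impose a strictly stronger condition. What finite mechanisms can implement with costly evidence has thus remained an open question.

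This paper answers the question for finite environments with quasilinear payoffs. Evidence monotonicity is necessary and sufficient for implementation in mixed strategies by a finite mechanism that has a pure equilibrium in every state. Without the last requirement, the exact condition is strictly weaker. Both results hold with two or more agents, with arbitrary restrictions on the availability of evidence, and with costs that need not be separable from the outcome.

The starting point is the public advocacy protocol of \citet{Vaccari}. There, one advocate's claim fixes a burden of proof, which an opposed advocate finds worth meeting only if the claim is false. The burden is never met on the equilibrium path, so it costs nothing. That protocol needs the challenger to hear the claim first. In a simultaneous game, the claimant can randomize over several lies so that no single challenge repays its cost.

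To overcome this obstacle, I let the burden of proof be determined in equilibrium. Each agent has an adversary, who offers her a subsidy for each action she might take and pays it out of pocket. The designer reimburses the adversary for a small quota of actions. Unless the agents agree on a state, the quota covers every action. The adversary then bids subsidies up until the agent is willing to take each available action, and average subsidies reveal her true costs. This forces agreement. Once the agents agree, the subsidies are close to the burden of proof for the agreed state, so any profitable challenge would be made.

The first part of the analysis derives necessary conditions and shows that opposed interests alone are not enough. The second part constructs the mechanism. Section~\ref{sec:lit} discusses earlier work, Section~\ref{sec:model} sets up the model, and Section~\ref{sec:mech} contains the results. Sections~\ref{sec:disc} and~\ref{sec:conc} examine their scope and conclude.

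\section{Literature}\label{sec:lit}

This paper belongs to the literature that adds evidence to the implementation problem of \citet{Maskin}. \citet{KT} work with general preferences and no transfers, and their main sufficiency result uses three or more agents and an infinite mechanism. \citet{KTH} obtain simple mechanisms in the special case of preferences for honesty. The closest work is \citet[Section~4.2]{BCS}. With separable costs and transfers, they show that evidence monotonicity under constant preferences suffices for pure-strategy implementation by a direct mechanism. Their mixed-strategy result, Theorem~6 of their working paper, assumes a stronger condition called evidence monotonicity$^*$. Corollary~\ref{cor:robust} below removes this strengthening, using a mechanism that is finite but not direct.

A second strand studies hard evidence, which is either free or unavailable. \citet{BL} introduce measurability: the outcome may change only when some agent's available evidence changes. Their one-stage mechanism and the finite mechanism in Theorem~1 of \citet{BCS} both assume normality, meaning that an agent can present all her evidence at once. So do \citet{BC}, who allow evidence to be uncertain. \citet{BL} dispense with normality by turning to sequential mechanisms and subgame perfection. Here it is dispensed with in a simultaneous game.

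A third strand studies finite mechanisms without evidence. \citet{CKSX} show that Maskin monotonicity characterizes mixed-strategy implementation when the designer has both lotteries and transfers. Following \citet{AM}, they elicit preferences through choices that take effect with small probability. That method does not carry over to evidence, whose cost is sunk whether or not the designer acts on it. \citet{MR} observe, for correspondences, that dropping the requirement of a pure equilibrium weakens Maskin monotonicity. A similar effect arises here for single-valued rules, because agents can randomize over evidence.

The construction borrows from several sources. The use of an opponent and a break-even burden of proof to keep costly messages off the equilibrium path comes from \citet[Proposition~4]{Vaccari}, who studies the existence of an efficient equilibrium for a receiver without commitment. Challenges that are profitable only against false claims go back to \citet{Maskin} and \citet{MooreRepullo}. The adversary resembles the price-setting player of \citet{AD}, and agents set one another's prices in \citet{Varian}. I also use the quadratic scoring rule of \citet{Brier}, offset by a second score so that the two cancel in equilibrium, as in \citet{BC}. The latter paper also uses bets on the frequency of evidence. The new element is the quota, which makes prices reveal evidence costs and then removes the need to incur them.

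\section{The model}\label{sec:model}

There are $N\geq2$ agents, a finite set of states $\Theta$, and a finite set of outcomes $A$. The state is common knowledge among the agents and unknown to the designer, who wants to implement a social choice function $f:\Theta\to A$.

\emph{Evidence.---} Agent $i$ has a finite set $E_i$ of articles of evidence. In state $\theta$ she presents exactly one article from a nonempty set $E_i(\theta)\subseteq E_i$ of available ones. Silence and bundles of documents count as articles whenever they are feasible.

\emph{Payoffs.---} Agent $i$ obtains $u_i(a,e,\theta)+t_i$ when the outcome is $a$, she presents $e\in E_i(\theta)$, and she receives the transfer $t_i\in\mathbb R$. Agents maximize expected payoffs. Costs are \emph{separable} if $u_i(a,e,\theta)=v_i(a,\theta)-C_i(e,\theta)$.

\emph{Mechanisms.---} A mechanism gives each agent a finite set of cheap-talk reports. A message $m_i$ consists of a report and an available article. Agents send messages simultaneously. The mechanism maps each profile $m$ to an outcome $g(m)\in A$ and transfers $t_i(m)$. Thus, all mechanisms in this paper are finite and deterministic.

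\emph{Equilibrium.---} An equilibrium is a Nash equilibrium in mixed strategies. One exists in every state. A message, or a component of one, is \emph{used} if it is played with positive probability.

\subsection{Definitions}

\emph{Implementation.---} Let $U_i(\theta)=\max_{e\in E_i(\theta)}u_i(f(\theta),e,\theta)$, and let $L_i(\theta)$ be the set of maximizers. These are agent $i$'s least-cost articles. A mechanism \emph{implements} $f$ if, in every state $\theta$ and every equilibrium, with probability one the outcome is $f(\theta)$, all transfers are zero, and each agent $i$ presents an article in $L_i(\theta)$. It implements $f$ \emph{with a pure equilibrium} if, in addition, a pure equilibrium exists in every state.

\emph{Survival.---} A \emph{selection} $F$ specifies a nonempty set $F_i(s)\subseteq L_i(s)$ for each agent $i$ and state $s$. Given $F$, the claim $s$ \emph{survives} in state $\theta$ if, for every $i$,
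\begin{equation}\label{eq:S1}
F_i(s)\subseteq E_i(\theta)\subseteq E_i(s),
\end{equation}
and, for all $a\in A$, $e\in F_i(s)$, and $e'\in E_i(\theta)$,
\begin{equation}\label{eq:S2}
u_i(a,e',\theta)-u_i(f(s),e,\theta)\;\leq\;u_i(a,e',s)-u_i(f(s),e,s).
\end{equation}
In words, the evidence expected under the claim can be produced, nobody can disprove the claim, and no deviation is more tempting than it would be if the claim were true.

\emph{Monotonicity.---} The function $f$ is \emph{$F$-monotone} if $f(s)=f(\theta)$ whenever $s$ survives in $\theta$. It is \emph{evidence monotone} if it is $F$-monotone for some single-valued selection. It is \emph{weakly evidence monotone} if it is $F$-monotone for $F=L$. Enlarging $F$ makes survival harder, so the first property implies the second. Table~\ref{tab:results} summarizes the results.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lp{5.2cm}p{5.6cm}}
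\toprule
\textbf{Evidence} & \textbf{Earlier sufficient condition} & \textbf{Exact condition found here}\\
\midrule
Costly & Evidence monotonicity$^*$, with separable costs & Weak evidence monotonicity (Corollaries~\ref{cor:char} and~\ref{cor:robust})\\
Hard & Measurability and normality & Measurability (Corollary~\ref{cor:robust})\\
None & Maskin monotonicity, with lotteries & Maskin monotonicity, without lotteries (Corollary~\ref{cor:char})\\
\bottomrule
\end{tabular}
\caption{Mixed-strategy implementation by finite mechanisms with transfers. In the second row, the mechanism must work for all bounded preferences over outcomes.}
\label{tab:results}
\end{table}

\subsection{Discussion of the model}

Evidence monotonicity as defined above is the condition of \citet{KT}, applied to allocations that include transfers, with unavailable articles treated as infinitely costly. Their condition is stated in terms of inclusion of lower contour sets. With quasilinear payoffs, this inclusion amounts to \eqref{eq:S1} and \eqref{eq:S2}. If each $E_i$ is a singleton, both monotonicity conditions reduce to Maskin monotonicity on $A\times\mathbb R^N$.

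Finiteness of $A$ is only a convenience. If $A$ is infinite, keep the outcomes in $f(\Theta)$ and, for each pair $(s,\theta)$ that satisfies \eqref{eq:S1} but violates \eqref{eq:S2}, one outcome at which the violation occurs. The function $f$ remains $F$-monotone on this finite set. Outcomes may also include payments that the designer wants to prescribe in equilibrium.

\section{Implementing mechanisms}\label{sec:mech}

I begin with the limits on what any mechanism can do. The second part of the next proposition is due to \citet{KT}, and the first adapts their argument.

\begin{proposition}[Necessity]\label{prop:nec}
If a mechanism implements $f$, then $f$ is weakly evidence monotone. If it does so with a pure equilibrium, then $f$ is evidence monotone.
\end{proposition}

\begin{proof}
Choose an equilibrium $\sigma^s$ for each state $s$, taking it pure in the second case. Let $F_i(s)\subseteq L_i(s)$ be the set of articles that $i$ uses in $\sigma^s$. It suffices to show that $f$ is $F$-monotone.

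Suppose that $s$ survives in $\theta$. By \eqref{eq:S1}, the profile $\sigma^s$ is feasible in $\theta$, and every deviation feasible in $\theta$ is feasible in $s$. Against $\sigma^s_{-i}$, a used message with article $e$ yields $f(s)$ and no transfer. Apply \eqref{eq:S2} to each outcome that a deviation may produce, add the transfer, and take expectations. The gain from replacing the used message by the deviation is no larger in $\theta$ than in $s$, where it is nonpositive. Hence $\sigma^s$ is an equilibrium in $\theta$, and $f(\theta)=f(s)$.
\end{proof}

A natural attempt at sufficiency is to make two agents pure opponents, so that one pays whatever the other receives. This attempt fails.

\begin{proposition}[Pure opposition]\label{prop:opp}
For $N=2$, some evidence monotone functions cannot be implemented by any mechanism with $t_1+t_2\equiv0$.
\end{proposition}

\begin{proof}
Let $f$ be one-to-one on $\Theta=\{\theta^1,\theta^2,\theta^3\}$, and let costs be separable with $v_1=v_2=0$. Agent~2 has a single free article. Agent~1 has three articles, always available. Their costs are $(0,2,6)$ in $\theta^1$, $(0,6,2)$ in $\theta^2$, and $(0,5,5)$ in $\theta^3$. Condition \eqref{eq:S2} requires $C_1(\cdot,\theta)\geq C_1(\cdot,s)$. No false claim survives, so $f$ is evidence monotone.

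Suppose that a mechanism with $t_1+t_2\equiv0$ implements $f$, and let $(\alpha^k,\beta^k)$ be an equilibrium in $\theta^k$. Both agents earn zero in it, and $\alpha^k$ uses only the free article. Agent~2's optimality gives $t_1(\alpha^1,\beta)\geq0$ for every strategy $\beta$. Agent~1's optimality gives $t_1(m_1,\beta^k)\leq C_1(e,\theta^k)$ for every message $m_1$ with article $e$.

Let $\beta=(\beta^1+\beta^2)/2$. Since $(0,4,4)\leq(0,5,5)$, agent~1 earns at most zero against $\beta$ in $\theta^3$. It follows that $t_1(\alpha^1,\beta)=0$ and that $(\alpha^1,\beta)$ is an equilibrium in $\theta^3$. It yields $f(\theta^1)$ with probability at least one half, a contradiction.
\end{proof}

In state $\theta^3$, either lie could be profitably challenged if it were told for sure, but their mixture cannot be. A successful mechanism must rule out such mixtures.

\subsection{Adversarial burdens of proof}

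Fix a selection $F$ for which $f$ is $F$-monotone. By adding constants and changing the unit of money, assume that each $u_i(\cdot,\cdot,\theta)$ has minimum $0$ and maximum at most $1$ on $A\times E_i(\theta)$. Agent $i$'s \emph{type} $\tau_i(\theta)$ consists of this function and the set $E_i(\theta)$. If two states give every agent the same type, then each survives in the other, so $f$ and $L$ agree on them. They also induce the same game under any mechanism. I keep one state from each such class, so that distinct states have distinct type profiles.

\emph{Actions and burdens.---} Agent $i$ takes an action in $X_i=(\{*\}\cup A)\times E_i$. The action $(*,e)$ presents $e$ and accepts a default outcome. An action $(a,e)$ in $D_i=A\times E_i$ is a \emph{challenge}: it presents $e$, asks for $a$, and carries a fee of $2$. An action is available if its article is. The \emph{burden} of claim $s$ is the vector $b_i^s\in[0,5]^{X_i}$ given, for $e\in E_i(s)$, by
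\[
b_i^s(*,e)=U_i(s)-u_i(f(s),e,s),\qquad
b_i^s(a,e)=U_i(s)-u_i(a,e,s)+2,
\]
and equal to $5$ at actions unavailable in $s$. If the claim is true and the default is $f(s)$, these are the subsidies at which every available action just breaks even. They play the role of the sender's reach in \citet{Vaccari}. Write $b^s=(b_1^s,\dots,b_N^s)$.

\emph{Constants.---} Distances are measured in the maximum norm $\|\cdot\|$. For $\lambda\in[1,4]$, consider the vector in $\mathbb R^{D_i}$ whose coordinate $(a,e)$ is $\lambda-u_i(a,e,s)$ if $e\in E_i(s)$, and $5$ otherwise. These vectors form a compact segment $\Lambda_i(s)$. It depends only on $\tau_i(s)$ and contains the restriction of $b_i^s$ to $D_i$. Segments of distinct types are disjoint: the coordinates equal to $5$ identify the unavailable articles, and the largest remaining coordinate identifies $\lambda$. By finiteness, there is $\delta\in(0,1/2)$ such that:
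\begin{itemize}
\item[(D1)] segments of distinct types of the same agent are more than $6\delta$ apart;
\item[(D2)] whenever the inequality in \eqref{eq:S2} fails for some $i,s,\theta,a$ and $e,e'\in E_i(s)\cap E_i(\theta)$, it fails by more than $2\delta$.
\end{itemize}
Let $G\subset[0,5]$ be a finite set that contains $0$, $5$, and all coordinates of all burdens, and whose consecutive points are at most $\delta$ apart. Let $\mu\leq\delta$ be the smallest distance between distinct points of $G$, and set
\[
K=\frac{9}{\mu^2},\qquad \eta=\frac{\mu}{8},\qquad
\varepsilon=\frac{\eta}{\sum_j|X_j|}.
\]
A \emph{schedule} for $i$ is an element of $G^{X_i}$. It \emph{indicates} type $\tau_i(s)$ if its restriction to $D_i$ is within $2\delta$ of $\Lambda_i(s)$. By (D1), a schedule indicates at most one type. The burden $b_i^s$ indicates $\tau_i(s)$, so the profile $b^s$ determines $s$.

\emph{Messages.---} Indices are taken modulo $N$, and agent $i-1$ is the adversary of agent $i$. Agent $i$ sends
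\[
m_i=(x_i,\;q_i,\;p_{i+1},\;h_{i+1}).
\]
Here $x_i\in X_i$ is her action, and the schedule $q_i$ is her \emph{forecast} of the subsidies offered to her. The schedule $p_{i+1}$ is her \emph{offer} of subsidies to agent $i+1$, and the schedule $h_{i+1}$ is her \emph{guess} of that agent's forecast.

\emph{Outcome.---} The default $d(q)$ is $f(s)$ if there is a state $s$ such that every $q_i$ indicates $\tau_i(s)$. Otherwise it is a fixed arbitrary outcome. If exactly one agent challenges, $g(m)$ is the outcome she asks for. In all other cases $g(m)=d(q)$.

\emph{Transfers.---} The \emph{quota} of action $x\in X_i$ is
\[
z_i(x,q)=
\begin{cases}
\varepsilon\,\one\{x\in\{*\}\times F_i(s)\} & \text{if } q=b^s \text{ for some } s,\\
\varepsilon & \text{otherwise.}
\end{cases}
\]
For each $i$, the following payments are made:
\begin{itemize}
\item[i)] agent $i-1$ pays agent $i$ the \emph{subsidy} $p_i(x_i)$;
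\item[ii)] agent $i-1$ receives the \emph{reimbursement} $\sum_{x\in X_i}p_i(x)z_i(x,q)$;
\item[iii)] agent $i$ pays the \emph{fee} of $2$ if $x_i\in D_i$;
\item[iv)] agent $i$ receives the \emph{score} $K\sum_{x\in X_i}\big[(h_i(x)-p_i(x))^2-(q_i(x)-p_i(x))^2\big]$;
\item[v)] agent $i-1$ pays a \emph{fine} of $1$ if $h_i\neq q_i$.
\end{itemize}

The corollaries require some tolerance in payoffs. An \emph{admissible perturbation} adds to each agent $i$'s payoff a function $w_i(q_i,m_{-i})$ that, for every $m_{-i}$, varies by at most $2$ as $q_i$ varies. The zero perturbation is admissible.

\begin{proposition}[Adversarial burdens of proof]\label{prop:main}
Let $f$ be $F$-monotone. Fix a state $\theta$ and an admissible perturbation. In every equilibrium of the mechanism above, with probability one, nobody challenges, $d(q)=f(\theta)$, each agent $i$ presents an article in $L_i(\theta)$, and each of the payments i)--v) is zero. If $F$ is single-valued, a pure equilibrium exists.
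\end{proposition}

\begin{proof}
Given a profile of mixed strategies, let $y_i(x)$ be the probability that agent $i$ takes action $x$, and let $\bar p_i$ be the expectation of the offer $p_i$.

\medskip\noindent\emph{Step 1: forecasts are accurate.} Against any strategies of the others, every pure best reply of agent $i$ satisfies:
\begin{itemize}
\item[(a)] $\|q_i-\bar p_i\|\leq\delta$;
\item[(b)] if a schedule $b$ satisfies $\|b-\bar p_i\|\leq\mu/4$, then $q_i=b$.
\end{itemize}
Her expected score is $-K\sum_x(q_i(x)-\bar p_i(x))^2$ plus a term that she cannot affect. Changing $q_i$ alone changes the rest of her payoff by at most $4$: at most $1$ through the outcome, at most $5\varepsilon|X_{i+1}|\leq1$ through her reimbursement, and at most $2$ through $w_i$. Therefore, for all $x\in X_i$ and $\gamma\in G$,
\[
(q_i(x)-\bar p_i(x))^2\leq(\gamma-\bar p_i(x))^2+\tfrac49\mu^2.
\]
Taking $\gamma$ within $\delta/2$ of $\bar p_i(x)$ gives (a). For (b), take $\gamma=b(x)$. If $q_i(x)\neq b(x)$, the left side is at least $\frac{9}{16}\mu^2$, which exceeds $(\frac1{16}+\frac49)\mu^2$.

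\medskip\noindent\emph{Step 2: challenges are rare.} In Steps 2--7, fix an equilibrium. Take a used message of agent $i-1$, and let $\bar z(x)$ be the expectation of $z_i(x,q)$ conditional on it. Her payoff is affine in $p_i(x)$ with slope $\bar z(x)-y_i(x)$, and she can change this coordinate alone. Hence that message satisfies
\begin{equation}\label{eq:offer}
p_i(x)=5\ \text{ if }\ y_i(x)<\bar z(x),\qquad
p_i(x)=0\ \text{ if }\ y_i(x)>\bar z(x).
\end{equation}
Since $\bar z(x)\leq\varepsilon$, every action with $y_i(x)>\varepsilon$ has $\bar p_i(x)=0$. At least one such action exists because $\varepsilon|X_i|<1$. Fix one and call it $x_i^0$.

When agent $i$ takes an action $x$ with article $e$ and forecasts $q_i$, the only part of her expected payoff that depends on $x$ is
\[
W_i(x,q_i)=\mathbb E\big[u_i(g(m),e,\theta)\big]-2\cdot\one\{x\in D_i\}+\bar p_i(x),
\]
where the expectation is over the others' messages. If $x$ and $q_i$ are used together, then
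\begin{equation}\label{eq:opt}
W_i(x,q_i)\geq W_i(x',q_i)\quad\text{for every available }x'.
\end{equation}
A challenge $(a,e)$ with $\bar p_i(a,e)=0$ gives $W_i\leq-1$, whereas $(*,e)$ gives $W_i\geq0$. So every challenge has probability at most $\varepsilon$, and the probability that anyone challenges is at most $\eta$.

\medskip\noindent\emph{Step 3: an audit reveals the true type.} Call agent $i$ \emph{audited} if, conditional on each used message of agent $i-1$, the event $q\notin\{b^s:s\in\Theta\}$ has positive probability. Suppose that $i$ is audited. Then $\bar z(x)>0$ for every $x$ and every such message. By \eqref{eq:offer}, every unused action has $\bar p_i(x)=5$. An available action with this subsidy would give $W_i\geq3$, while $x_i^0$ gives $W_i\leq1$, contrary to \eqref{eq:opt}. Thus, an audited agent uses every available action, and $\bar p_i=5$ at the unavailable ones.

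For an available challenge $x=(a,e)$, put $\lambda(x)=\bar p_i(x)+u_i(a,e,\theta)$. The challenge produces $a$ unless another agent challenges, so for every $q_i$,
\[
|W_i(x,q_i)-(\lambda(x)-2)|\leq\eta.
\]
All available challenges are used, so \eqref{eq:opt} gives $|\lambda(x)-\lambda(x')|\leq2\eta$ for any two of them. Comparing $x$ with $(*,e)$ gives $\lambda(x)\geq2-\eta$. Comparing $x_i^0$ with $x$ gives $\lambda(x)\leq3+\eta$. Hence the restriction of $\bar p_i$ to $D_i$ is within $2\eta\leq\delta$ of $\Lambda_i(\theta)$. By Step~1(a), every forecast used by an audited agent indicates her true type $\tau_i(\theta)$.

\medskip\noindent\emph{Step 4: the forecasts indicate a single state.} Suppose that agent $i$ uses a forecast that indicates no type. This forecast differs from every $b_i^s$. Since agents randomize independently, she is audited, contradicting Step~3. So each of her used forecasts indicates a type. Any two of them are within $2\delta$ of each other by Step~1(a). The corresponding segments are then within $6\delta$ of each other, and by (D1) the types coincide.

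If the resulting type profile belonged to no state, all agents would be audited. By Step~3 the profile would be that of $\theta$, a contradiction. Therefore, there is a state $s$ such that every used forecast of every agent $i$ indicates $\tau_i(s)$. In particular, $d(q)=f(s)$ with probability one.

\medskip\noindent\emph{Step 5: the forecasts equal the burdens of $s$.} Suppose that agent $i$ uses a forecast other than $b_i^s$. By Step~4, $q$ never equals $b^{s'}$ for $s'\neq s$, so she is audited. Step~3 then gives $\tau_i(s)=\tau_i(\theta)$. When nobody else challenges, accepting the default yields $f(s)$, and a challenge yields the outcome requested. By the definition of $b_i^s$, every available $x$ and every used $q_i$ satisfy
\[
\big|W_i(x,q_i)-\big(U_i(s)+\bar p_i(x)-b_i^s(x)\big)\big|\leq\eta.
\]
She uses all available actions, so by \eqref{eq:opt} the difference $\bar p_i-b_i^s$ varies by at most $2\eta$ across them. This difference is nonpositive at $x_i^0$, where $\bar p_i$ vanishes. It is nonnegative at $(*,e)$ for $e\in L_i(s)$, where $b_i^s$ vanishes. At unavailable actions both vectors equal $5$. Hence $\|\bar p_i-b_i^s\|\leq2\eta=\mu/4$. By Step~1(b) she uses only the forecast $b_i^s$, a contradiction.

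\medskip\noindent\emph{Step 6: the claim $s$ survives.} We now have $q=b^s$ with probability one. So, for each $i$, $\bar z$ equals $\varepsilon$ on $\{*\}\times F_i(s)$ and zero elsewhere, and $\|\bar p_i-b_i^s\|\leq\delta$ by Step~1(a).

A challenge $x$ has $b_i^s(x)\geq1$, and so $\bar p_i(x)>0$. By \eqref{eq:offer}, $y_i(x)=0$. Thus nobody challenges. Next, let $e\in F_i(s)$. Then $\bar p_i(*,e)\leq\delta<5$, and \eqref{eq:offer} gives $y_i(*,e)\geq\varepsilon$. In particular, $e\in E_i(\theta)$. By \eqref{eq:opt}, for all $a\in A$ and $e'\in E_i(\theta)$,
\[
u_i(f(s),e,\theta)+\delta\;\geq\;u_i(a,e',\theta)-2+b_i^s(a,e')-\delta.
\]
If $e'\notin E_i(s)$, the right side is at least $3-\delta>1+\delta$, which is impossible. This proves \eqref{eq:S1}. Substituting $b_i^s(a,e')=u_i(f(s),e,s)-u_i(a,e',s)+2$ shows that \eqref{eq:S2} fails by at most $2\delta$. By (D2), it holds. Hence $s$ survives in $\theta$, and $f(s)=f(\theta)$.

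\medskip\noindent\emph{Step 7: nothing is spent.} Setting $a=f(s)$ in \eqref{eq:S2} makes its right side nonpositive, so $F_i(s)\subseteq L_i(\theta)$. For $e\in F_i(s)$, the action $(*,e)$ therefore gives $W_i=U_i(\theta)+\bar p_i(*,e)$. The used action $x_i^0$ is unsubsidized and is not a challenge, so it gives $W_i\leq U_i(\theta)$. By \eqref{eq:opt}, $\bar p_i(*,e)=0$. Offers are nonnegative, so $p_i(*,e)=0$ with probability one.

Any used action outside $\{*\}\times F_i(s)$ is also offered zero with probability one, by \eqref{eq:offer}. Thus subsidies and reimbursements vanish. By \eqref{eq:opt}, any used action $(*,e')$ satisfies $u_i(f(\theta),e',\theta)\geq U_i(\theta)$, so $e'\in L_i(\theta)$. No fee is paid. Finally, the guess $h_i$ enters agent $i-1$'s payoff only through the fine, so $h_i=b_i^s=q_i$ with probability one. The fine and the score vanish.

\medskip\noindent\emph{Step 8: a pure equilibrium.} Suppose that $F_i(\theta)=\{e_i\}$ for every $i$. Let $x_i=(*,e_i)$ and $q_i=p_i=h_i=b_i^\theta$. By Step~1(b), every best reply of agent $i$ has the forecast $b_i^\theta$. Given this forecast, her payoff is additively separable in her action, offer, and guess. Every available action gives $W_i=U_i(\theta)$. Her payoff has slope $\varepsilon-1<0$ in $p_{i+1}(*,e_{i+1})$, which she sets to zero, and slope zero in the other coordinates of her offer. Her guess is correct. So her message is a best reply.
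\end{proof}

The audit is what excludes the mixtures behind Proposition~\ref{prop:opp}. An adversary who randomizes between two false burdens produces an average offer, which the agent's forecast reports to the designer. If this forecast is not the burden of a state, every action receives a quota, and the average offer must reflect true costs. If it is the burden of a state, the agent faces a single claim, as she would if she spoke second. Together, Propositions~\ref{prop:nec} and~\ref{prop:main} give the main result.

\begin{corollary}[Characterization]\label{cor:char}
Let $N\geq2$. A finite deterministic mechanism can implement $f$ if and only if $f$ is weakly evidence monotone. It can do so with a pure equilibrium if and only if $f$ is evidence monotone.
\end{corollary}

\citet{BCS} ask for one mechanism that works for all bounded preferences over outcomes. The construction meets this requirement too. Call $f$ \emph{measurable} if $f(s)=f(\theta)$ whenever $E_i(s)=E_i(\theta)$ for all $i$.

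\begin{corollary}[Unknown preferences]\label{cor:robust}
Let costs be separable and known to the designer. A single mechanism can implement $f$ for all profiles of functions $v_i:A\times\Theta\to[0,1]$ if and only if $f$ is weakly evidence monotone when $v\equiv0$. It can do so with a pure equilibrium if and only if $f$ is evidence monotone when $v\equiv0$. If all available articles are free, the first condition is measurability.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:nec} with $v\equiv0$. For sufficiency, build the mechanism for $v\equiv0$, using a unit of money no smaller than the original one, and replace its outcome function by $d(q)$. When $v\equiv0$, payoffs do not depend on the outcome. Hence the new mechanism under $v$ induces the same game as the old one under $v\equiv0$ with the perturbation $w_i=v_i(d(q),\theta)$, which varies by at most $1$. Proposition~\ref{prop:main} applies, and the sets $L_i(\theta)$ do not depend on $v$.

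If available articles are free, then $L_i(s)=E_i(s)$. For $F=L$ and $v\equiv0$, condition \eqref{eq:S1} reads $E_i(s)=E_i(\theta)$, and \eqref{eq:S2} always holds.
\end{proof}

\begin{corollary}[Budget balance]\label{cor:bb}
If $N\geq3$, the mechanisms in Corollaries~\ref{cor:char} and~\ref{cor:robust} can be chosen so that transfers sum to zero at every message profile. For $N=2$, this is not always possible.
\end{corollary}

\begin{proof}
Payment i) is already balanced. For each $i$, make agent $i+1$ the counterparty of payments ii)--v). She is neither $i$ nor $i-1$. Her message therefore affects these payments only through $q_{i+1}$ in the reimbursement, and by at most $1$. The resulting perturbation is admissible, even when added to the one in Corollary~\ref{cor:robust}. By Proposition~\ref{prop:main}, each payment still vanishes in equilibrium. The last claim is Proposition~\ref{prop:opp}.
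\end{proof}

\section{Discussion}\label{sec:disc}

The two conditions in Corollary~\ref{cor:char} are different. Suppose that preferences are state independent and that only agent~1 has evidence, which is free. She holds only document $e$ in one state, only $e'$ in another, and both in a third. She can present just one document, so normality fails. A one-to-one function $f$ is measurable, and hence implementable. It is not evidence monotone: whichever document is selected for the third state, that claim survives in the state where she holds only that document. So, under any implementing mechanism, every equilibrium in the third state has her randomize. She proves that she holds both documents by meeting a positive quota of each, although she never shows more than one.

The designer gains nothing from lotteries. The proof of Proposition~\ref{prop:nec} is unchanged if outcomes and transfers are random, while the mechanism of Proposition~\ref{prop:main} is deterministic. In particular, the characterization in Theorem~1 of \citet{CKSX} holds with transfers alone. The randomness needed to elicit preferences is supplied by the agents' own strategies.

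The results have limits. The designer must commit to the mechanism, and off-path transfers can be large. Quasilinearity matters because agents must care only about the average offer. The pure equilibrium is not strict, since each agent is indifferent among her available actions. No claim is made about collusion. Finally, agents report schedules rather than just a state and an article. I do not determine whether evidence monotonicity suffices within the narrower class of direct mechanisms used by \citet{BCS}.

\section{Concluding remarks}\label{sec:conc}

In finite quasilinear environments, the necessary conditions for implementation with costly evidence are also sufficient, and the designer needs neither integer games nor lotteries to attain them. The mechanism keeps the main feature of public advocacy, a burden of proof that deters false claims and is never borne in equilibrium. It does so without an order of speech, by having an adversary price each possible challenge.

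\end{document}
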